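\documentclass[11pt,reqno]{amsart}
\usepackage[hmargin=3.2cm,vmargin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Int}{\operatorname{int}}

\title[Transverse embeddings with prescribed trace]{An $h$-principle for transverse embeddings\\ with prescribed trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An embedding transverse to a contact structure induces a hyperplane field on its domain, which we call its trace. We prove that, in codimension at least three, embeddings with an exactly prescribed trace satisfy the parametric, relative and $C^0$-dense $h$-principle, provided that the trace has finite type. This condition excludes only a set of infinite codimension, and no smallness or overtwistedness is assumed. For real analytic traces the result is optimal: this $h$-principle holds if and only if the codimension is at least three and the trace has no integral manifold of Legendrian dimension. In codimension two we obtain an existence $h$-principle. If the trace is prescribed only approximately, the $h$-principle holds in every positive codimension once the ambient dimension is at least five.
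\end{abstract}

\maketitle

\section{Introduction}

Several classes of submanifolds of a contact manifold are governed by algebraic topology. Gromov \cite{G} proved this for subcritical isotropic submanifolds and for contact submanifolds of codimension at least four; see also \cite{EM}. Contact submanifolds of codimension two are not classified by their formal data \cite{CE}, although in ambient dimension at least five they exist whenever they exist formally \cite{CPP} (see also \cite{HH,PP}). If one only asks for transversality to the contact structure, immersions are again covered by Gromov's work \cite[Theorem 14.2.2]{EM}, and embedded curves are treated in \cite{MdP}. Transverse embeddings of any dimension were studied by Cardona and Presas. Their main result \cite[Theorem 1.1]{CP} is an $h$-principle under one of two assumptions. Either the complement is overtwisted, or the formal embedding is \emph{small}, meaning that the horizontal part of its formal tangent bundle is a proper subbundle of a proper symplectic subbundle of the contact structure.

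In this paper we drop these assumptions and strengthen the conclusion, by prescribing the geometry induced on the submanifold. Throughout, $(M,\xi=\ker\alpha)$ is a contact manifold of dimension $2n+1$ without boundary, and $N$ is a closed connected manifold of dimension $2n+1-q\geq1$, with $q\geq 1$. All hyperplane fields are cooriented. The \emph{trace} of a transverse embedding $e\colon N\to M$ is the hyperplane field $\eta=\ker e^*\alpha$, and we then call $e$ an \emph{$\eta$-embedding}. Legendrian submanifolds of $M$ contained in $e(N)$ correspond to $n$-dimensional integral manifolds of $\eta$. The following condition rules these out at the level of Taylor series.

\begin{defi}
A hyperplane field $\eta=\ker\beta$ has \emph{finite type at} $x\in N$ if there is no germ of an immersion $j\colon(\R^n,0)\to(N,x)$ such that $j^*\beta$ is flat (vanishes to infinite order) at $0$. It has \emph{finite type} if this holds at every point.
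\end{defi}

We call an $h$-principle \emph{complete} if it is parametric, relative to the parameter and to the domain, and $C^0$-dense. Precise definitions are given in Section~\ref{s:prel}. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\dim M\geq5$ and let $\eta$ be a hyperplane field of finite type on $N$.
\begin{enumerate}
\item If $q\geq3$, then $\eta$-embeddings satisfy the complete $h$-principle. The field $\eta$ may depend on the parameter, and in the relative version finite type is needed only off the closed set near which the data are already genuine.
\item If $q=2$, then every formal $\eta$-embedding is homotopic, through formal $\eta$-embeddings, to a genuine one.
\end{enumerate}
\end{theorem}

If $\dim N\leq n$, every hyperplane field has finite type. For any $q\geq2$, all members of a generic family with any finite number of parameters have finite type (Lemma~\ref{lem:generic}). Smallness is much more restrictive: it fails as soon as the formal tangent space meets $\xi$ in a coisotropic subspace at one point, and such points can be stable (Remark~\ref{rem:stable}).

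For contact $\eta$, Theorem~\ref{thm:main} reduces to the theorems of Gromov and of Casals--Pancholi--Presas quoted above. For other traces, the closest earlier results are the $h$-principles for iso-Reeb embeddings in \cite{CMPP}, whose extension to arbitrary $\eta$ is indicated in \cite[Section 3.1]{CP}. They also assume smallness or overtwistedness. Since we control the trace, we get a classification up to ambient contact isotopy.

\begin{corollary}\label{cor:isotopy}
Let $q\geq3$ and let $\eta$ have finite type. Two $\eta$-embeddings are related by a compactly supported contact isotopy of $M$ if and only if they are homotopic through formal $\eta$-embeddings.
\end{corollary}

Our second theorem determines exactly which real analytic traces are flexible.

\begin{theorem}\label{thm:sharp}
Let $\eta$ be a real analytic hyperplane field on $N$ that admits a formal $\eta$-embedding into $(M,\xi)$. Then $\eta$-embeddings into $(M,\xi)$ satisfy the complete $h$-principle if and only if $q\geq3$ and $\eta$ has no $n$-dimensional integral manifold.
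\end{theorem}

The two conditions remain necessary for smooth $\eta$, but Example~\ref{ex:smooth} shows that they are no longer sufficient. We do not have a necessary and sufficient condition for smooth traces of infinite type.

The rigidity in Theorem~\ref{thm:sharp} disappears if a small error in the trace is allowed. This gives the following complement, which for closed $N$ and $\dim M\geq 5$ contains both cases of \cite[Theorem 1.1]{CP}.

\begin{theorem}\label{thm:approx}
If $\dim M\geq5$, transverse embeddings satisfy the complete $h$-principle in every codimension $q\geq1$. The trace of the resulting embedding can be chosen arbitrarily $C^0$-close to the hyperplane field defined by the formal derivative.
\end{theorem}

In dimension three this is false, by Bennequin's inequality \cite{B}.

\medskip

The proof of Theorem~\ref{thm:main} starts, as in \cite{CMPP,CP} and \cite[Section 16.2]{EM}, by placing $N$ in a germ of contact manifold in which it is a genuine solution. In \cite{CP}, smallness provides such a germ of positive codimension, to which Gromov's theorem on open contact submanifolds applies. In our setting there may be no such germ, even locally. We show instead that every nonempty subset of $N$ has a relatively open piece lying in a contact submanifold of codimension two, and that Gromov's theorem can be applied to these pieces one after another. The term ``finite type'', and its use to exhaust a degenerate set, are modelled on CR geometry \cite{DA,DF}. Theorem~\ref{thm:approx} rests on an ambient version of Nash's twist \cite{Na}, a device that Gromov also used for isocontact maps.

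Section~\ref{s:prel} contains the definitions and the two $h$-principles that we quote. Section~\ref{s:flex} introduces flexible subsets of contact manifolds, and Section~\ref{s:trace} uses them to prove Theorem~\ref{thm:main} and Corollary~\ref{cor:isotopy}. Theorems~\ref{thm:sharp} and~\ref{thm:approx} are proved in Sections~\ref{s:rigid} and~\ref{s:approx}. Two lemmas on Pfaffian equations are left to the Appendix.

\section{Preliminaries}\label{s:prel}

Families are smooth, and are parametrized by a compact manifold $K$, possibly with boundary. We regard a family of objects on a manifold $X$ as a fibrewise object on $K\times X$. Tangent spaces, dimensions, differentials and flatness then refer to the fibres, and isotopies preserve the fibres. A \emph{fibrewise submanifold} is a subset locally cut out by functions whose fibrewise differentials are independent.

\begin{defi}\label{def:formal}
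Let $e\colon N\to M$ be an embedding, and let $F_s\colon TN\to TM$, $s\in[0,1]$, be monomorphisms covering $e$ with $F_0=de$. The pair $(e,F_s)$ is a \emph{formal transverse embedding} if $F_1^*\alpha$ has no zeros. It is a \emph{formal $\eta$-embedding}, where $\eta=\ker\beta$, if $F_1$ is \emph{isocontact}, that is,
\begin{equation}\label{eq:iso}
F_1^*\alpha=g\beta,\qquad (F_1^*d\alpha)|_\eta=g\,d\beta|_\eta
\end{equation}
for a positive function $g$. The pair is \emph{genuine} on an open set if $F_s=de$ there for all $s$.
\end{defi}

Condition \eqref{eq:iso} does not depend on the choice of $\alpha$ and $\beta$. When $\eta$ is a contact structure we speak of formal isocontact embeddings, and we allow the domain to be open or of codimension zero. (In that case the two factors in \eqref{eq:iso} are often allowed to differ. Rescaling along a complement of $\eta$ shows that this makes no difference up to homotopy.)

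\begin{defi}
A class of embeddings satisfies the \emph{complete $h$-principle} if the following holds. Let $(e,F_s)$ be a family of formal solutions that is genuine near a closed set $A\subset K\times N$, and let $\eps>0$. Then there is a homotopy of families of formal solutions from $(e,F_s)$ to a genuine family, which is constant near $A$ and whose underlying embeddings stay $\eps$-close to $e$.
\end{defi}

If $\eta$ depends on $k\in K$, then each $\eta_k$ is kept fixed during the homotopy.

\begin{remark}\label{rem:lift}
Any isotopy of $e$ is covered by a homotopy of formal $\eta$-embeddings. Indeed, transport $F_1$ along the tracks of the isotopy with a connection preserving $\alpha$ and $d\alpha$, and then use the homotopy lifting property for monomorphisms. The homotopy can be taken constant outside any neighbourhood of the support of the isotopy.

Where $\eta$ is contact, isocontact monomorphisms form a fibre bundle, and restricting them to the tangent spaces of a contact submanifold $E$ is a fibration. So the covering homotopy can be prescribed over a compact polyhedron in $E$, either entirely or only on $TE$.
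\end{remark}

We will also need the usual isotopy extension argument.

\begin{lemma}\label{lem:ext}
Every isotopy $e_t$ of $\eta$-embeddings is induced by a contact isotopy of $M$, compactly supported in any given neighbourhood of the track of its support.
\end{lemma}

\begin{proof}
Let $v=\partial_te_t$. Differentiating $e_t^*\alpha=g_t\beta$ gives $d(\alpha(v))=-e_t^*\iota_vd\alpha$ on $\eta$. Since $e_t$ is transverse to $\xi$, there are functions $H_t$ on $M$ with $H_t=\alpha(v)$ and $dH_t|_\xi=-\iota_vd\alpha|_\xi$ along $e_t(N)$. They can be cut off away from the support of $v$. The contact vector field of $H_t$ equals $v$ along $e_t(N)$.
\end{proof}

\subsection{Isocontact embeddings of codimension two}

We use Gromov's $h$-principle for open contact submanifolds \cite{G}, \cite[Theorem 12.3.1]{EM}. Its parametric and relative versions are recalled in \cite[Section 2.1]{CP}.

\begin{theorem}[Gromov]\label{thm:Gromov}
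Let $E$ be a contact manifold of dimension $2n-1$.
\begin{enumerate}
\item[(a)] Let $\tau\subset E$ be a compact polyhedron of positive codimension, $\tau_0\subset\tau$ a subpolyhedron, and $K_0\subset K$ a closed set. Consider a family of formal isocontact embeddings into $M$, defined near $K\times\tau$ and genuine near $B=(K_0\times\tau)\cup(K\times\tau_0)$. On a smaller neighbourhood of $K\times\tau$, it is homotopic to a genuine family. The homotopy is constant near $B$, and its underlying isotopy can be chosen arbitrarily $C^0$-small.
\item[(b)] Let $A\subset E$ be a closed domain such that no component of $E\setminus A$ is relatively compact. A formal isocontact embedding $E\to M$ that is genuine near $A$ is homotopic, relative to a neighbourhood of $A$, to a genuine one.
\end{enumerate}
\end{theorem}

Part (b) and the next result are used only for Theorem~\ref{thm:main}(2).

\begin{theorem}[{\cite[Theorem 8]{CPP}}]\label{thm:CPP}
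Let $n\geq2$ and let $B$ be a $(2n+1)$-ball with a contact structure. Consider a formal isocontact embedding of the standard contact disc $D^{2n-1}$ into $B$ that is smoothly the standard proper embedding and is genuine near the boundary. Then it is homotopic, relative to the boundary, to a genuine one.
\end{theorem}

\section{Flexible subsets of contact manifolds}\label{s:flex}

In this section $V$ is an open subset of the product of $K$ with a $(2n+1)$-manifold. It carries a metric and a fibrewise contact structure $\zeta$. We consider fibrewise formal isocontact embeddings $(f,F_s)$ of $(V,\zeta)$ into contact manifolds $(M,\xi)$ of dimension $2n+1$, and we view $f$ as an open embedding into $K\times M$.

A \emph{deformation} of $(f,F_s)$ is a homotopy $(f\circ\psi_t,F_{t,s})$ of formal isocontact embeddings that is constant outside a compact set, its \emph{support}. Here $\psi_t$ is an isotopy of $V$ with $\psi_0=\id$. The \emph{size} of the deformation is $\max_{t,p}\operatorname{dist}(\psi_t(p),p)$. It is subadditive under concatenation.

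\begin{defi}
A compact set $Z\subset V$ is \emph{flexible} if the following holds for every target and every $\eps>0$. Any $(f,F_s)$ that is genuine near a closed set $A\subset V$ can be made genuine near $Z$ by a deformation of size less than $\eps$ whose support misses $A$.
\end{defi}

Closed subsets of flexible sets are flexible. The next lemma shows that flexibility can be checked at a single point of each closed subset.

\begin{lemma}\label{lem:Zorn}
Let $Z\subset V$ be compact. Suppose that every nonempty closed subset $Z'\subset Z$ has a point with a flexible neighbourhood in $Z'$. Then $Z$ is flexible.
\end{lemma}

\begin{proof}
Fix $(f,F_s)$, $A$ and $\eps$. Call a closed set $Z'\subset Z$ \emph{bad} if no deformation of size less than $\eps$, with support missing $A$, makes $(f,F_s)$ genuine near $Z'$. The intersection of a chain of bad sets is bad, because each of its neighbourhoods contains a member of the chain. So if $Z$ is bad, Zorn's lemma gives a minimal bad set $Z'$, which is nonempty.

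Choose a nonempty open subset $U$ of $Z'$ with flexible closure. By minimality, a deformation of size $\eps'<\eps$ with support missing $A$ makes $(f,F_s)$ genuine near $Z'\setminus U$. A further deformation, of size less than $\eps-\eps'$ and with support missing $A\cup(Z'\setminus U)$, makes it genuine near $\overline U$. Hence $Z'$ is not bad, a contradiction.
\end{proof}

To produce flexible sets we work in a fibrewise Darboux chart, where $\zeta$ is the kernel of $\alpha_0=dz-\sum y_i\,dx_i$. Put
\[
E_0=\{x_n=y_n=0\},\qquad P_0=\{x_n=y_n=y_{n-1}=0\}.
\]
A \emph{box} is a set $c=\sigma\times\tau$ in such a chart, where $\sigma\subset K$ and $\tau\subset P_0$ are closed coordinate cubes of any dimensions. We write $\partial c$ for the union of its proper faces.

\begin{lemma}\label{lem:cell}
Let $c$ be a box, and let $O\subset V$ be an open set with $O\cap c=c\setminus\partial c$. If $(f,F_s)$ is genuine near $\partial c$, then a deformation supported in $O$ makes it genuine near $c$.
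\end{lemma}

\begin{proof}
After each step we denote the new formal embedding by $(f,F_s)$ again. It remains genuine near $\partial c$. The words ``along $E_0$'' mean at the points of $K\times E_0$ near $c$.

\smallskip
\textbf{Step 1: The restriction to $E_0$.}
Let $\tau_0$ be a thin closed collar of $\partial\tau$, let $\hat\sigma$ be a small cube neighbourhood of $\sigma$ in $K$, and let $K_0$ be a small closed neighbourhood of $\partial\sigma$ in $\hat\sigma$. Apply Theorem~\ref{thm:Gromov}(a) to the restriction of $(f,F_s)$ to $\hat\sigma\times E_0$. We get a homotopy $(g_t,G_{t,s})$ of formal isocontact embeddings of a neighbourhood of $c$ in $K\times E_0$, which ends at a genuine one.

The points of $c$ near which this homotopy is not constant lie in a compact subset of $O$ that depends only on $K_0$ and $\tau_0$. So if $g_t$ is sufficiently $C^0$-small and we shrink its domain, the moving part of the isotopy $f^{-1}\circ g_t$ stays in a compact subset of $O$. By the isotopy extension theorem, $f^{-1}\circ g_t$ agrees near $c$ with an isotopy of $V$ compactly supported in $O$. We cover it by a deformation extending $G_{t,s}$, using Remark~\ref{rem:lift}. Now $F_s|_{TE_0}=df|_{TE_0}$ along $E_0$.

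\smallskip
\textbf{Step 2: The normal derivative.}
Along $E_0$, the automorphisms $L_s=df^{-1}\circ F_s$ are the identity on $TE_0$. For $p\in E_0$ and $w$ in the $(x_n,y_n)$-plane, set
\[
\chi_t(p+w)=p+L_t(p)w.
\]
Near $c$ this is an isotopy that fixes $E_0$ and has derivative $L_t$ along it. It is the identity near $\partial c$. Cutting off its velocity field extends it to an isotopy compactly supported in $O$. We cover $f\circ\chi_t$ by a deformation that equals $F_{t+s(1-t)}$ along $E_0$. Now $F_s=df$ along $E_0$. In particular, $df$ is isocontact there.

\smallskip
\textbf{Step 3: Gray's argument.}
Near $c$, let $\alpha_1$ be the positive multiple of $f^*\alpha$ with $\alpha_1(\partial_z)=1$. Along $E_0$ we have $\alpha_1=\alpha_0$ and $d\alpha_1|_\zeta=d\alpha_0|_\zeta$. Hence the forms $\alpha_t=(1-t)\alpha_0+t\alpha_1$ are contact near $c$. Their Gray vector field $X_t\in\ker\alpha_t$ is defined by $\iota_{X_t}d\alpha_t=\alpha_0-\alpha_1$ on $\ker\alpha_t$. It vanishes along $E_0$ and near $\partial c$. After a cutoff, its flow $\gamma_t$ is compactly supported in $O$, fixes $E_0$, and carries $\zeta$ to $\ker\alpha_t$ near $c$.

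Along $E_0$ the maps $d\gamma_t$ are therefore isocontact for $\zeta$, and so are the maps $d(f\circ\gamma_t)$. Thus we can cover $f\circ\gamma_t$ by a deformation that is independent of $s$ along $E_0$. At its end, $f$ is isocontact near $c$, and $F_s=df$ along $E_0$.

Close to $c$ we can now write $df^{-1}\circ F_s=\exp l_s$ with $l_s$ small. Here $l_0=0$, the endomorphism $l_1$ lies in the Lie algebra of the group of isocontact automorphisms, and $l_s=0$ near $\partial c$. Scaling $l_s$ to zero near $c$ with a cutoff function finishes the proof.
\end{proof}

\begin{lemma}\label{lem:box}
Every box $Q$ is flexible.
\end{lemma}

\begin{proof}
Let $(f,F_s)$ be genuine near $A$. Subdivide $Q$ into a cubical complex of mesh less than $\delta$, and let $Q_0$ be the union of the closed cells that meet $A$. For small $\delta$, the formal embedding is genuine near $Y_{-1}=A\cup Q_0$. Let $Y_j$ be the union of $Y_{-1}$ with the $j$-skeleton.

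Suppose that the formal embedding is genuine near $Y_{j-1}$. A $j$-cell $c\not\subset Q_0$ meets $Y_{j-1}$ exactly in $\partial c$. For these cells choose pairwise disjoint open sets $O_c$ as in Lemma~\ref{lem:cell}, disjoint from $Y_{j-1}$ and of diameter less than $3\delta$. That lemma gives a deformation of size at most $3\delta$, with support missing $Y_{j-1}$, after which the formal embedding is genuine near $Y_j$. The number of steps does not depend on $\delta$, so the total size is as small as we like.
\end{proof}

\begin{prop}\label{prop:local}
Let $S\subset V$ be a fibrewise submanifold, let $p\in S$, and put $W=T_pS\cap\zeta_p$. If $W$ has codimension at least three in $\zeta_p$ and contains no Lagrangian subspace of $\zeta_p$, then $p$ has a flexible neighbourhood in $S$.
\end{prop}

\begin{proof}
The subspace $W$ is not coisotropic, so its symplectic orthogonal contains a symplectic plane $C$. Then $W\subsetneq C^\perp$, and we choose a hyperplane $H\subset C^\perp$ containing $W$. Every covector on $\zeta_p$ that vanishes on $W$ is the restriction of the differential of a function vanishing on $S$. So near $p$ there are fibrewise submanifolds $S\subset P\subset E$, with $P$ and $E$ transverse to $\zeta$, such that
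\[
T_pP\cap\zeta_p=H,\qquad T_pE\cap\zeta_p=C^\perp.
\]
Near $p$, the submanifold $E$ is contact of codimension two, and $P$ is a hypersurface in $E$ transverse to its contact structure.

Such a pair is locally standard. Indeed, the trace on $P$ is locally pulled back from a contact structure on the space of its characteristics. Apply Darboux's theorem to that structure, and then the neighbourhood theorems for the hypersurface $P\subset E$ and for the contact submanifold $E\subset V$ (see \cite[Section 2.5]{Ge}). These are Moser arguments, which depend smoothly on parameters. They give a fibrewise Darboux chart in which $E=E_0$ and $P=P_0$. Thus a neighbourhood of $p$ in $S$ lies in a box.
\end{proof}

\section{Transverse embeddings with prescribed trace}\label{s:trace}

\subsection{Traces of finite type}

A subspace of $T_xN$ is an \emph{integral element} of $\eta=\ker\beta$ if $\beta$ and $d\beta$ vanish on it. A field of finite type may have many integral elements of dimension $n$. The following lemma is the key to getting around them.

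\begin{lemma}\label{lem:key}
Let $\eta$ be a family of hyperplane fields on $N$, and let $Z\subset K\times N$ be nonempty. Assume one of the following:
\begin{enumerate}
\item[(i)] $\eta$ has finite type at every point of $Z$;
\item[(ii)] $\eta$ is independent of the parameter, is real analytic, and has no $n$-dimensional integral manifold.
\end{enumerate}
Then there are a point $p\in Z$ and a fibrewise submanifold $S\subset K\times N$, containing a neighbourhood of $p$ in $Z$, such that $T_pS$ contains no $n$-dimensional integral element.
\end{lemma}

\begin{proof}
Assume (i). Among the fibrewise submanifolds $S$ that contain some nonempty open subset $Z'$ of $Z$, choose one of least dimension $d$.

We claim that a smooth function $h$, defined on an open subset of $S$ and vanishing on $Z'$, is flat at every point of $Z'$ in its domain. If $dh\neq0$ at such a point, then near it $\{h=0\}$ would contradict the minimality of $d$. So the first derivatives of $h$ in local coordinates also vanish on $Z'$, and the claim follows by iteration.

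Let $b$ be the restriction of $\beta$ to $S$. If $b$ vanishes at all points of $Z'$, it is flat there. Finite type then forces $d<n$, and any $p\in Z'$ will do.

Otherwise, let $r\geq0$ be the largest integer such that $b\wedge db^r\neq0$ at some point $p\in Z'$. The form $b\wedge db^{r+1}$ vanishes on $Z'$, so it is flat at $p$. By Lemma~\ref{lem:Pfaff}, the fibre of $S$ contains a submanifold of dimension $d-r-1$ on which $b$ is flat at $p$. Finite type gives
\[
d-r-1<n.
\]
On the other hand, $db$ has rank $2r$ on the $(d-1)$-dimensional space $\ker b_p$. So the integral elements in $T_pS$ have dimension at most $d-r-1$, as required.

Under (ii), run the same argument using only submanifolds $K\times S_0$ with $S_0\subset N$ real analytic, and real analytic functions on open subsets of $S_0$. The flat form $b$, respectively $b\wedge db^{r+1}$, now vanishes identically near $p$. So $S_0$ contains an integral manifold of dimension $d$, respectively $d-r-1$ by Pfaff's theorem. This dimension is less than $n$, and we conclude as before.
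\end{proof}

\begin{remark}\label{rem:stable}
If $\eta$ has an $n$-dimensional integral element, then no formal $\eta$-embedding is small, since a Lagrangian subspace lies in no proper symplectic subspace. This can happen for an open set of fields $\eta$. For example, let $n=q=3$, and suppose that in a chart $\R\times\R^3$ of $N$ we have $\beta=dz+\lambda$, where
\[
d\lambda=x_1\,dx_2\wedge dx_3+x_2\,dx_3\wedge dx_1-2x_3\,dx_1\wedge dx_2.
\]
The section $d\beta|_\eta$ of $\Lambda^2\eta^*$ vanishes transversally along the $z$-axis. Its zeros persist under perturbation, and at each of them $\eta$ itself is a three-dimensional integral element.
\end{remark}

\subsection{Codimension at least three}

We need an isocontact realization of codimension zero, in the language of \cite{CP}. The construction follows \cite[Lemma 16.2.2]{EM}.

\begin{lemma}\label{lem:real}
Let $(e,F_s)$ be a family of formal $\eta$-embeddings that is genuine near a closed set $A$. Identify $K\times N$ with its image $\cN\subset K\times M$. Then there are a neighbourhood $V$ of $\cN$, a fibrewise contact structure $\zeta$ on $V$ with trace $\eta$ on $\cN$, and a formal isocontact embedding $(\iota,G_s)$ of $(V,\zeta)$ into $(M,\xi)$ with the following properties: $\iota$ is the inclusion, $G_s|_{T\cN}=F_s$, and $(\iota,G_s)$ is genuine near $A$.
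\end{lemma}

\begin{proof}
Extend $F_s$ to automorphisms $G_s$ of $TM|_\cN$, with $G_0=\id$ and with $G_s=\id$ near $A$. Put $a=G_1^*\alpha$ and $\omega=G_1^*d\alpha$, and define $\eta$ by the form $\beta=a|_{T\cN}$. By \eqref{eq:iso}, the form $\omega|_{T\cN}-d\beta$ vanishes on $\eta$. So it equals $\beta\wedge\theta$, where $\theta$ can be taken to vanish near $A$. Extend $\theta$ to $TM|_\cN$, keeping it zero near $A$, and put $\omega'=\omega-a\wedge\theta$. Then $\omega'|_{T\cN}=d\beta$, and $\omega'=\omega$ on $\ker a$.

Extend $a$ to a one-form $\tilde a$ near $\cN$ that equals $\alpha$ near $A$. The section $\omega'-d\tilde a$ of $\Lambda^2T^*M|_\cN$ vanishes on $T\cN$. Locally it can be written as $\sum dw_i\wedge\mu_i$, where the $w_i$ are defining functions of $\cN$ and the one-forms $\mu_i$ vanish near $A$. Patch the local forms $\sum w_i\mu_i$ with a partition of unity and add the result to $\tilde a$. We obtain a form $\alpha'$ with $\alpha'=a$ and $d\alpha'=\omega'$ at the points of $\cN$, and with $\alpha'=\alpha$ near $A$.

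Thus $\zeta=\ker\alpha'$ is contact near $\cN$, it has trace $\eta$, and $G_1$ is isocontact along $\cN$. Finally, extend $G_s$ over a tubular neighbourhood $V$, keeping $G_1$ isocontact and $G_s=\id$ near $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $(e,F_s)$ be genuine near $A$, and let $\eta$ have finite type off $A$. Take $(V,\zeta)$ and $(\iota,G_s)$ from Lemma~\ref{lem:real}. Choose a compact set $Z\subset\cN\setminus A$ such that $(\iota,G_s)$ is genuine near $A'=\overline{\cN\setminus Z}$.

Apply Lemma~\ref{lem:key} to a nonempty closed subset $Z'\subset Z$, obtaining $p$ and $S$. The space $W=T_pS\cap\zeta_p$ lies in $\eta_p$, which has codimension $q\geq3$ in $\zeta_p$. It contains no Lagrangian subspace, since that would be an $n$-dimensional integral element. By Proposition~\ref{prop:local}, the point $p$ has a flexible neighbourhood in $Z'$. Hence $Z$ is flexible by Lemma~\ref{lem:Zorn}.

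So an arbitrarily small deformation, with support missing $A'$, makes $(\iota,G_s)$ genuine near $\cN$. Since $\zeta$ has trace $\eta$, the restriction of this deformation to $\cN$ is a homotopy of formal $\eta$-embeddings. It has all the required properties.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:isotopy}]
Reparametrize a formal homotopy so that it is constant near its ends. Apply Theorem~\ref{thm:main}(1) with $K=[0,1]$ and $A=\partial K\times N$, and then apply Lemma~\ref{lem:ext}. The converse is clear.
\end{proof}

\subsection{Codimension two}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
\textbf{Step 1: The degenerate locus.}
Take $(V,\zeta)$ from Lemma~\ref{lem:real}, and let $Z\subset N$ be the compact set where $\eta$ is not contact. Apply Lemma~\ref{lem:key} to a nonempty closed subset of $Z$, obtaining $p$ and $S$. The subspace $\eta_p\subset\zeta_p$ has codimension two and is not symplectic. So it is coisotropic, and it contains a Lagrangian subspace. Its subspace $W=T_pS\cap\zeta_p$ contains none, and therefore has codimension at least three in $\zeta_p$. By Proposition~\ref{prop:local} and Lemma~\ref{lem:Zorn}, the set $Z$ is flexible. So we may assume that $(e,F_s)$ is genuine near $Z$.

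\smallskip
\textbf{Step 2: The contact locus.}
Here we follow \cite{CPP}. Choose a compact domain $N'\subset N\setminus Z$ such that $(e,F_s)$ is genuine near $N\setminus\Int N'$. In the interior of each component of $N'$ choose a standard contact disc $D_i$, with centre $p_i$. Apply Theorem~\ref{thm:Gromov}(b) to $\Int N'\setminus\{p_i\}_i$, with target $M\setminus e(N\setminus\Int N')$ and relative to a thin collar of $\partial N'$. Restrict the resulting homotopy to the complement of smaller discs around the $p_i$, and extend it over $N$ by the isotopy extension theorem and Remark~\ref{rem:lift}.

Now $(e,F_s)$ is genuine outside compact subsets of the interiors of the $D_i$. There are disjoint smooth balls $B_i\subset M$ that meet $e(N)$ exactly in the standardly embedded discs $e(D_i)$. Theorem~\ref{thm:CPP}, applied in each $B_i$, completes the proof.
\end{proof}

\section{Rigid traces}\label{s:rigid}

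\subsection{The Legendrian obstruction}

We write $(x,y,z)$ for the coordinates on $J^1T^n$, and $j^1g=\{(x,dg(x),g(x))\}$. The argument below uses the graph selector of Chaperon and Sikorav; see \cite{PPS}.

\begin{prop}\label{prop:Leg}
Let $e$ be an $\eta$-embedding. Suppose that an open set $\Omega\subset M$ is identified by a contactomorphism with an open subset of $J^1T^n$, in such a way that $\emptyset\neq\Omega\cap j^1g\subset e(N)$ for some $g\in C^1(T^n)$. Then $\eta$-embeddings do not satisfy the complete $h$-principle.
\end{prop}

\begin{proof}
Choose a smooth function $\kappa\geq0$ with compact support in $\Omega$, whose restriction to $j^1g$ has a zero but is not identically zero. Let $\phi_k$, $k\in[0,1]$, be the flow of $\kappa\,\partial_z$, reparametrized to be constant near $k=0$. Then
\[
\phi_1(j^1g)=\{(x,dg(x),g(x)+h(x))\}
\]
for a nonconstant continuous function $h$. Choose an open set $B\subset N$ with $e^{-1}(\operatorname{supp}\kappa)\subset B$ and $e(\overline B)\subset\Omega$. By Remark~\ref{rem:lift}, the embeddings $\phi_k\circ e$ underlie a family of formal $\eta$-embeddings that is genuine near $(\{0\}\times N)\cup([0,1]\times(N\setminus B))$.

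Suppose that the complete $h$-principle holds. We get $\eta$-embeddings $e_k$, arbitrarily close to $\phi_k\circ e$, with $e_0=e$ and with $e_k=e$ off $B$. By Lemma~\ref{lem:ext} they are induced by a contact isotopy $\Phi_k$ compactly supported in $\Omega$, which we extend by the identity to $J^1T^n$. On $j^1g$, the map $\Phi_1$ is as close to $\phi_1$ as we like.

Now choose a smooth function $\tilde g$ sufficiently $C^1$-close to $g$, and let $L$ be obtained from $\Phi_1(j^1\tilde g)$ by subtracting $j^1\tilde g$ fibrewise. It is Legendrian isotopic to the zero section. Given $\delta>0$, the choices can be made so that
\begin{equation}\label{eq:L}
|y|<\delta\quad\text{and}\quad|z-h(x)|<\delta\qquad\text{on }L.
\end{equation}

By Chekanov's theorem \cite{Ch}, a Legendrian submanifold that is Legendrian isotopic to the zero section has a generating function $\mathcal S(x,w)$ that is quadratic at infinity. For such a generating function of $L$, let $u(x)$ be the minimax critical value of $\mathcal S(x,\cdot)$. The function $u$ is Lipschitz, and its graph lies in the front of $L$. Almost every $x$ is a regular value of the projection $L\to T^n$. Near such a point the front is a finite union of graphs of smooth functions, whose slopes are less than $\delta$ by \eqref{eq:L}. Hence $|du|\leq\delta$ almost everywhere, and $u$ is $\delta$-Lipschitz. But \eqref{eq:L} also gives $|u-h|<\delta$. Letting $\delta\to0$ shows that $h$ is constant, a contradiction.
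\end{proof}

\subsection{The obstruction in codimension two}

\begin{prop}\label{prop:two}
Let $q=2$. Suppose that $\eta$ is contact on a nonempty open set and that a formal $\eta$-embedding exists. Then $\eta$-embeddings do not satisfy the complete $h$-principle.
\end{prop}

\begin{proof}
Suppose that they do. We may assume that $M$ is connected. Let $D\subset N$ be a closed ball near which $\eta$ is contact. The space of formal isocontact embeddings $D\to M$ is path connected. Indeed, evaluating $F_1$ at the centre $o$ is a weak equivalence onto the space of isocontact monomorphisms $T_oD\to TM$, which is a bundle over $M$ with connected fibre. So any family of formal isocontact embeddings of $D$ parametrized by a cube is homotopic to the restriction of the given formal $\eta$-embedding. By isotopy extension and Remark~\ref{rem:lift}, it extends to a family of formal $\eta$-embeddings of $N$, to which the assumed $h$-principle applies.

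It follows that the conclusion of Theorem~\ref{thm:Gromov}(a), over a cube of parameters, also holds for cubes $\tau\subset E_0$ of codimension zero and for any target of dimension $2n+1$, under two provisos. A ball around $\tau$ must be contactomorphic to a ball in $(N,\eta)$, and the family must map it into a set contactomorphic to an open subset of $M$. By Darboux's theorem, both provisos hold at each step in the proof of Lemma~\ref{lem:box} if $\delta$ is small, because the cells and the preceding deformations have size $O(\delta)$. The condition $\tau\subset P_0$ was used only to apply Theorem~\ref{thm:Gromov}(a). Hence all products of cubes $\sigma\times\tau$ with $\tau\subset E_0$ are flexible.

By Lemmas~\ref{lem:Zorn} and~\ref{lem:real}, isocontact embeddings of any closed contact $(2n-1)$-manifold into any contact $(2n+1)$-manifold then satisfy the complete $h$-principle. For $n=1$ this contradicts Bennequin's inequality \cite{B}. For $n\geq2$ it contradicts \cite[Theorem 1.1]{CE}, which gives two isocontact embeddings of the unit cotangent bundle of $S^n$ into the standard $S^{2n+1}$ that are formally isotopic but not contact isotopic.
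\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
If $q\geq3$ and there is no $n$-dimensional integral manifold, the proof of Theorem~\ref{thm:main}(1) applies, with case (ii) of Lemma~\ref{lem:key} in place of case (i).

Conversely, suppose that the complete $h$-principle holds; here $\eta$ need only be smooth. Then there is a genuine $\eta$-embedding. The image of an $n$-dimensional integral manifold would be Legendrian, hence locally the zero section of $J^1T^n$. Proposition~\ref{prop:Leg} with $g=0$ excludes this.

Suppose now that $q\leq2$. Then $\eta$ is nowhere contact, by parity if $q=1$ and by Proposition~\ref{prop:two} if $q=2$. So $\eta$ embeds in $\xi$ as a coisotropic subbundle, and $d\beta|_\eta$ has constant rank $2(n-q)$. By Pfaff's theorem there are integral manifolds of dimension $\dim N-(n-q)-1=n$, which we have just excluded.
\end{proof}

\subsection{A smooth counterexample}

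\begin{example}\label{ex:smooth}
Let $\lambda$ be the standard contact form on $S^3$, and let $M=T^*T^3\times S^3$ with $\alpha=\lambda-\sum_{i\leq3}y_i\,dx_i$, so that $n=4$. In a Darboux chart of $S^3$, let $\Gamma$ be a compact arc of the form $\{(t,g'(t),g(t))\}$, where $g$ is $C^1$ and $g'$ is nowhere differentiable. Choose a smooth function $\rho\geq0$ on $S^3$ with zero set $\Gamma$, and let $\gamma=\cos x_3\,dx_1+\sin x_3\,dx_2$. Embed $N=T^3\times S^3$ in $M$ as the graph of $\rho\gamma$. This is a transverse embedding of codimension three, whose trace $\eta$ is defined by $\beta=\lambda-\rho\gamma$.

Where $\rho>0$, the form $\lambda'=\lambda/\rho$ is contact, and $\beta'=\beta/\rho=\lambda'-\gamma$ satisfies
\[
\beta'\wedge(d\beta')^2=-2(\lambda'-\gamma)\wedge d\lambda'\wedge d\gamma\neq0.
\]
So the integral elements there have dimension at most three. A four-dimensional integral manifold would thus lie in $T^3\times\Gamma$. Its projection to $S^3$ would have positive rank, and $\Gamma$ would contain a regular smooth arc, which it does not. Hence $\eta$ has no $n$-dimensional integral manifold.

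On the other hand, the image of $N$ contains the product of the zero section of $T^*T^3$ with $\Gamma$. Locally this is the $1$-jet graph of the $C^1$ function $g(x_4)$. By Proposition~\ref{prop:Leg}, the complete $h$-principle fails for $\eta$.
\end{example}

\section{Approximate traces in every codimension}\label{s:approx}

In this section $n\geq2$, and all objects are fibrewise on $K\times M$.

\begin{lemma}\label{lem:twist}
Let $\alpha$ be a contact form, let $x$ be a function on an open set $O$ with $\alpha\wedge dx\neq0$, and let $h$ be a function with compact support in $O$. There is an arbitrarily $C^0$-small isotopy $\phi_t$, $t\in[0,1]$, compactly supported in $O$, such that $\phi_t^*\alpha$ is arbitrarily $C^0$-close to $\alpha+th\,dx$.
\end{lemma}

\begin{proof}
Since $n\geq2$, the restriction of $d\alpha$ to $\ker\alpha\cap\ker dx$ is nowhere zero. By a partition of unity, $h$ is a finite sum of functions $d\alpha(X,Y)$, where $X$ and $Y$ are sections of this bundle with compact support in $O$.

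Suppose first that $h=d\alpha(X,Y)$. Put $W_\theta=\cos\theta\,X+\sin\theta\,Y$, and let $\Psi(r,\theta,\cdot)$ be the time $r$ flow of $W_\theta$. Since $\alpha(W_\theta)=0$, we have
\[
\Psi^*\alpha=\alpha_{r,\theta}+a\,d\theta,\qquad\alpha_{r,\theta}=\Psi(r,\theta,\cdot)^*\alpha=\alpha+O(r).
\]
The function $a$ vanishes at $r=0$, and
\[
\partial_ra=d\alpha(\partial_r\Psi,\partial_\theta\Psi)=r\,d\alpha(W_\theta,\partial_\theta W_\theta)+O(r^2)=rh+O(r^2).
\]
So $a=r^2h/2+O(r^3)$. For large $\nu$, let $\phi_t$ be the flow of $\cos(\nu x)X+\sin(\nu x)Y$ at time $r=\sqrt{2t/\nu}$. This flow preserves $x$, so $\phi_t(p)=\Psi(r,\nu x(p),p)$. Hence $\phi_t$ moves points by $O(\nu^{-1/2})$, and
\[
\phi_t^*\alpha=\alpha_{r,\nu x}+\nu a\,dx=\alpha+th\,dx+O(\nu^{-1/2}).
\]

For a sum $h=h'+h''$, first choose an isotopy $\phi'_t$ for $h'$. Then choose $\phi''_t$ for $h''$, with an error that is still small after pullback by $\phi_t'$. Both isotopies preserve $x$, so $\phi''_t\circ\phi'_t$ works for $h$. The general case follows by induction.
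\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Let $(e,F_s)$ be a family of formal transverse embeddings, genuine near $A$. Write $F_s=G_s\circ de$, where the $G_s$ are automorphisms of $TM$ over $K\times M$, with $G_0=\id$ and with $G_s=\id$ outside a compact set $C$ disjoint from $e(A)$. The forms $a_t=G_t^*\alpha$ have no zeros.

\smallskip
\textbf{Step 1: A piecewise linear path of forms.}
Given $t_0$, cover $C$ by finitely many relatively compact charts whose closures miss $e(A)$, and on whose closures all fibre coordinates $x$ satisfy $a_{t_0}\wedge dx\neq0$. For $t$ and $t'$ near $t_0$, a partition of unity writes $a_{t'}-a_t$ as a sum of a fixed number of small terms $h\,dx$. Adding these terms one at a time joins $a_t$ to $a_{t'}$ through forms close to $a_{t_0}$. By compactness of $[0,1]$, the path $a_t$ is uniformly approximated by a path that starts at $\alpha$ and consists of finitely many segments
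\[
s\longmapsto b+sh\,dx,\qquad\text{with } b\wedge dx\neq0\text{ on }\operatorname{supp}h.
\]

\smallskip
\textbf{Step 2: Following the path.}
Suppose that $\phi^*\alpha$ is close to the initial form $b$ of a segment. Then it is a contact form with $\phi^*\alpha\wedge dx\neq0$ near $\operatorname{supp}h$. Lemma~\ref{lem:twist} gives $\psi_s$ such that $(\phi\circ\psi_s)^*\alpha$ is close to $\phi^*\alpha+sh\,dx$. The errors in the forms and the displacements merely add up over the finitely many segments. So we obtain an arbitrarily $C^0$-small isotopy $\phi_t$, supported away from $e(A)$, such that $\phi_t^*\alpha$ is arbitrarily $C^0$-close to $G_t^*\alpha$.

\smallskip
\textbf{Step 3: The formal homotopy.}
Put
\[
e_t=\phi_t\circ e,\qquad F_{t,s}=d\phi_t\circ G_t^{-1}\circ F_{t+s(1-t)}.
\]
Then $F_{t,0}=de_t$, $F_{0,s}=F_s$ and $F_{1,s}=de_1$, and the homotopy is constant near $A$. The form $F_{t,1}^*\alpha=(G_t^{-1}F_1)^*\phi_t^*\alpha$ is arbitrarily close to $(G_t^{-1}F_1)^*G_t^*\alpha=F_1^*\alpha$, so it has no zeros. Thus $(e_t,F_{t,s})$ is a homotopy of formal transverse embeddings. It ends at a genuine family whose trace is close to $\ker F_1^*\alpha$.
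\end{proof}

\appendix

\section{Two lemmas on Pfaffian equations}

The first lemma is a version of Pfaff's theorem for Taylor series.

\begin{lemma}\label{lem:Pfaff}
Let $b$ be a germ of one-form at $0\in\R^d$. Suppose that $b\wedge db^r\neq0$ at $0$ and that $b\wedge db^{r+1}$ is flat at $0$. Then there is a submanifold $L\ni0$ of dimension $d-r-1$ such that $b|_L$ is flat at $0$.
\end{lemma}

\begin{proof}
We use induction on $d\geq2r+1$. If $d=2r+1$, then $b$ is contact and we take $L$ Legendrian.

If $d>2r+1$, split $\ker b=W_0\oplus W_1$ near $0$, where $W_0$ has rank $2r$, the form $db|_{W_0}$ is nondegenerate, and $W_1$ is the $db$-orthogonal of $W_0$. Evaluating $db^{r+1}$ on a frame of $W_0$ and two sections of $W_1$ shows that $db|_{W_1}$ is flat. Let $X$ be a nowhere zero section of $W_1$. Then $b(X)=0$ and
\begin{equation}\label{eq:char}
\mathcal L_Xb=\iota_Xdb=ub+\mu,
\end{equation}
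where $u$ is a function and $\mu$ is flat at $0$.

Choose coordinates in which $X=\partial_t$. Since $\iota_X(b\wedge db^r)=0$ at $0$, the restriction of $b$ to $\{t=0\}$ satisfies the hypotheses of the lemma. Let $L_0\subset\{t=0\}$ be given by induction, and let $L=L_0\times(-\eps,\eps)$. The form $b|_L$ has no $dt$ term, and its Taylor series is divisible by $t$. By \eqref{eq:char}, if this series is divisible by $t^m$ with $m\geq1$, then so is its $t$-derivative, and hence the series is divisible by $t^{m+1}$. So the series is zero.
\end{proof}

\begin{lemma}\label{lem:generic}
Let $q\geq2$. For a residual set of families $(\beta_k)_{k\in K}$ of nowhere zero one-forms on $N$, every field $\ker\beta_k$ has finite type.
\end{lemma}

\begin{proof}
Let $d=\dim N\leq2n-1$. We may assume that $d\geq n$. Consider pairs consisting of the $(r+1)$-jet of an $n$-dimensional submanifold $L$ at a point of $N$, and the $r$-jet at that point of a one-form whose restriction to $L$ has zero $r$-jet. They form a manifold $\Sigma_r$, which maps smoothly to $J^r(T^*N)$, and
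\[
\dim J^r(T^*N)-\dim\Sigma_r=n\binom{n+r}{n}-(d-n)\left(\binom{n+r+1}{n}-1\right).
\]
Since $d-n<n$, this tends to infinity with $r$. Once it exceeds $\dim K+d$, Thom's transversality theorem shows that the fibrewise $r$-jets of a generic family miss the image of $\Sigma_r$. All members of such a family have finite type.
\end{proof}

\begin{thebibliography}{CMPP}

\bibitem[B]{B} D. Bennequin, \emph{Entrelacements et \'equations de Pfaff}, Ast\'erisque 107--108 (1983), 87--161.

\bibitem[CMPP]{CMPP} R. Cardona, E. Miranda, D. Peralta-Salas, F. Presas, \emph{Universality of Euler flows and flexibility of Reeb embeddings}, Adv. Math. 428 (2023).

\bibitem[CP]{CP} R. Cardona, F. Presas, \emph{An $h$-principle for embeddings transverse to a contact structure}, J. Topol. 17 (2024); arXiv:2211.03713.

\bibitem[CE]{CE} R. Casals, J. B. Etnyre, \emph{Non-simplicity of isocontact embeddings in all higher dimensions}, Geom. Funct. Anal. 30 (2020); arXiv:1811.05455.

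\bibitem[CPP]{CPP} R. Casals, D. M. Pancholi, F. Presas, \emph{The Legendrian Whitney trick}, Geom. Topol. 25 (2021). Theorem numbers refer to arXiv:1908.04828.

\bibitem[Ch]{Ch} Yu. V. Chekanov, \emph{Critical points of quasi-functions and generating families of Legendrian manifolds}, Funct. Anal. Appl. 30 (1996), 118--128.

\bibitem[DA]{DA} J. P. D'Angelo, \emph{Real hypersurfaces, orders of contact, and applications}, Ann. of Math. 115 (1982), 615--637.

\bibitem[DF]{DF} K. Diederich, J. E. Forn\ae ss, \emph{Pseudoconvex domains with real-analytic boundary}, Ann. of Math. 107 (1978), 371--384.

\bibitem[EM]{EM} Y. Eliashberg, N. Mishachev, \emph{Introduction to the $h$-principle}, Graduate Studies in Mathematics 48, Amer. Math. Soc., 2002.

\bibitem[Ge]{Ge} H. Geiges, \emph{An introduction to contact topology}, Cambridge University Press, 2008.

\bibitem[G]{G} M. Gromov, \emph{Partial differential relations}, Springer, 1986.

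\bibitem[HH]{HH} K. Honda, Y. Huang, \emph{Convex hypersurface theory in contact topology}, arXiv:1907.06025.

\bibitem[MdP]{MdP} J. Mart\'inez-Aguinaga, \'A. del Pino, \emph{Classification of tangent and transverse knots in bracket-generating distributions}, arXiv:2210.00582.

\bibitem[N]{Na} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. 60 (1954), 383--396.

\bibitem[PP]{PP} D. M. Pancholi, S. Pandit, \emph{Iso-contact embeddings of manifolds in co-dimension $2$}, arXiv:1808.04059.

\bibitem[PPS]{PPS} G. P. Paternain, L. Polterovich, K. F. Siburg, \emph{Boundary rigidity for Lagrangian submanifolds, non-removable intersections, and Aubry--Mather theory}, Mosc. Math. J. 3 (2003), 593--619.

\end{thebibliography}

\end{document}
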